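# Expressive completeness and incompleteness in inquisitive first-order logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontinen and Ciardelli showed that the inquisitive logics InqBT, InqBT+[x] and InqBQ exceed first-order logic, and asked for the exact expressive power of InqBT and InqBQ. We prove that InqBT+[x] formulas of implication depth $n$ define exactly the downward closed $\Pi^1_n$ team properties, and we give a corresponding characterization for information models. On infinite structures, two occurrences of $[x]$ suffice for every second-order sentence. InqBQ validity is as hard as full second-order validity already with one unary predicate, no equality, and depth two. In contrast, without $[x]$ these logics are not the downward closed part of any fragment of second-order logic closed under first-order interpretations.

## 1. Introduction

### Previous results

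Kontinen and Ciardelli [KC] found an InqBT formula $\eta(x,y)$ such that $[x][y]\eta$ defines finiteness. They deduced that open formulas of InqBT and sentences of InqBQ exceed first-order logic, and they gave an InqBT formula with coNP-complete model checking. They left open the exact expressive power of these logics in relation to fragments of second-order logic.

Two later papers go further.

* Ciardelli and Kontinen [CK] proved that InqBQ and InqBT are neither entailment-compact nor recursively axiomatizable. Their results extend to relational signatures without equality.
* Engström and Kontinen [EK] studied FOT(→), which extends InqBT by a weak classical negation. They proved that every second-order sentence is expressed by an open formula evaluated on a full team, with a number of variables depending on the sentence. Hence validity in FOT(→) is equivalent to second-order validity.

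Earlier, Yang [Y] showed that intuitionistic dependence logic has full second-order strength. That logic has the existential quantifier of dependence logic, which the logics studied here lack.

### New results

The *depth* of a formula counts the nesting of non-classical antecedents; see §2. Signatures are finite. A *team property* is an isomorphism-closed class of pairs $(A,X)$, where $A$ is a structure and $X$ is a team over fixed variables $\bar x$. We require it to contain all pairs $(A,\emptyset)$, and we identify teams with relations.

Call a class $\mathcal K$ of information models $M=(W,D,I)$

* *duplicate-invariant* if membership depends only on the set of structures $\{M_w:w\in W\}$;
* *polynomially coherent* if there is a $k$ such that, for all $M$, we have $M\in\mathcal K$ iff $M{\restriction}U\in\mathcal K$ for every nonempty $U\subseteq W$ with $|U|\le\max(2,|D|)^k$.

We write InqBQ+[x] for the extension of InqBQ by $[x]$ defined in §2.

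**Theorem A (exact expressive power).** Let $n\ge1$.

1. A team property is definable in InqBT+[x] with depth at most $n$ iff it is downward closed and $\Pi^1_n$.
2. A class of information models is definable by an InqBQ+[x] sentence of depth at most $n$ iff it is duplicate-invariant, polynomially coherent, and $\Pi^1_n$ in the two-sorted encoding.

In both cases the formula can be taken to be $[y_1]\cdots[y_m]\varphi$ with no $[\cdot]$ in $\varphi$.

It follows that the depth hierarchies of InqBT and InqBQ are strict, and that InqBT model checking reaches every level of the polynomial hierarchy (Corollary 6).

**Theorem B (two variables suffice).** For every $\Pi^1_n$ sentence $\Phi$, $n\ge1$, there is an InqBT formula $\varphi(x,y)$ of depth at most $n$ such that, for all structures $A$,
$$A\models[x][y]\varphi\iff A\text{ is finite or }A\models\Phi .$$
This fails with one variable in place of two.

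The finiteness theorem of [KC] is the case $\Phi=\bot$.

Call a problem *SO-complete* if it is many-one equivalent to validity in full second-order logic.

**Theorem C (validity).**

1. InqBQ validity is SO-complete for equality-free sentences of depth at most 2 with a single unary predicate. The same holds for InqBT formulas of depth at most 2 with two free variables in the empty signature. For depth at most 1, validity is recursively enumerable in every signature.
2. In the general semantics of InqBQ, count equality as a predicate when it is present. Validity is decidable if there is no predicate of positive arity. Otherwise it is SO-complete, already at depth 2.
3. With equality present and interpreted as identity, validity is decidable if the signature consists of propositional letters and at most one constant. Otherwise it is SO-complete, already at depth 2.

Finally, the prefix in Theorem A cannot be removed. A team property is *$k$-coherent* if it holds of a team exactly when it holds of all its subteams of size at most $k$ [Ko]. In the empty signature, it is *domain-independent* if its truth depends only on the team and not on the surrounding domain.

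**Theorem D (incompleteness without $[x]$).**

1. A domain-independent team property in the empty signature is InqBT-definable iff it is $k$-coherent for some finite $k$.
2. Let $\mathcal L$ be a class of second-order sentences closed under first-order interpretations. If $\mathcal L$ expresses all InqBT-definable team properties, then it expresses (on nonempty teams) a downward closed one that is not InqBT-definable. If $\mathcal L$ expresses all InqBQ-definable classes, then it expresses a duplicate-invariant, polynomially coherent class that is not InqBQ-definable.

Thus InqBT and InqBQ themselves have no characterization of the kind known for dependence logic [KV], while their extensions by $[x]$ have one at every level.

Simulating second-order quantifiers by implication goes back to [Y] and is also used in [EK]. Putting a formula for non-fullness in a consequent is an idea of [KC, CK]. What is new here is the exact characterizations, the minimal resources in Theorems B and C, and the limitation in Theorem D.

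## 2. Preliminaries

We work in ZFC. We write $\sqcup$ for inquisitive disjunction and $\exists^1$ for the inquisitive existential quantifier. Formulas are generated from first-order atoms $p$ by
$$\varphi::=p\mid\bot\mid\varphi\wedge\varphi\mid\varphi\sqcup\varphi\mid\varphi\to\varphi\mid\forall x\varphi\mid\exists^1x\varphi\mid[x]\varphi .$$
A formula is *classical* if it has no $\sqcup$, $\exists^1$ or $[\cdot]$. The symbols $\neg,\top,\vee,\leftrightarrow$ are the usual classical abbreviations.

An *information model* $M=(W,D,I)$ is a nonempty family $(M_w)_{w\in W}$ of structures with a common domain $D$. Its two-sorted encoding $M^*$ gives each symbol an extra world argument. Equality is identity, except in the *general semantics*, used only in §6, where it is an arbitrary congruence at each world.

One definition covers all our logics. A *point* is a pair $(w,g)$ of a world and an assignment. A *state* is a set of points whose assignments have the same finite domain. Let $s[x\mapsto a]$ result from giving $x$ the value $a$ at every point of $s$, and put $s[x\mapsto D]=\bigcup_{a\in D}s[x\mapsto a]$. Support is defined as follows.

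* $s\models p$ iff $M_w\models_g p$ for all $(w,g)\in s$.
* $s\models\bot$ iff $s=\emptyset$.
* $s\models\varphi\wedge\psi$ iff $s$ supports both formulas.
* $s\models\varphi\sqcup\psi$ iff $s$ supports at least one of them.
* $s\models\varphi\to\psi$ iff every $t\subseteq s$ supporting $\varphi$ supports $\psi$.
* $s\models\forall x\varphi$ iff $s[x\mapsto a]\models\varphi$ for all $a\in D$.
* $s\models\exists^1x\varphi$ iff $s[x\mapsto a]\models\varphi$ for some $a\in D$.
* $s\models[x]\varphi$ iff $s[x\mapsto D]\models\varphi$.

A sentence holds in $M$ if $W\times\{\emptyset\}$ supports it. This is InqBQ+[x], and its $[\cdot]$-free sentences are those of InqBQ. With a single world, states are teams, and we obtain InqBT+[x] and its $[\cdot]$-free part InqBT.

A nonempty team can also be viewed as a set of worlds, with its variables read as constants. This does not affect support, provided those variables are not quantified.

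We use the following standard facts [C], whose inductive proofs apply unchanged. Support is *persistent*, that is, preserved under substates. It depends only on the free variables. The empty state supports everything. A classical formula is supported iff it is true at every point.

**Depth.** Atoms and $\bot$ have depth 0. Quantifiers preserve depth, and $\wedge,\sqcup$ take the maximum. For implication,
$$\operatorname{dp}(\varphi\to\psi)=\begin{cases}\operatorname{dp}\psi&\text{if $\varphi$ is classical,}\\ \max(\operatorname{dp}\varphi+1,\operatorname{dp}\psi)&\text{otherwise.}\end{cases}$$
In InqBQ, depth 0 is the classical antecedent fragment [C].

A $\Pi^1_n$ formula has $n$ alternating blocks of relation quantifiers, starting with a universal block, followed by a first-order matrix. $\Pi^1_0$ means first-order. Up to equivalence, $\Pi^1_n$ is closed under conjunction, disjunction, first-order quantification, and substitution of first-order formulas for free relation symbols.

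**Lemma 1.** From $\varphi$ of depth $n$ one can compute a $\Pi^1_n$ formula $\varphi^*(S)$ such that $s\models\varphi$ iff $M^*\models\varphi^*(s)$, where $s$ is viewed as a subset of $W\times D^r$.

*Proof.* We use induction on $\varphi$. Atoms, $\bot$, $\wedge$ and $\sqcup$ are immediate. The states $s[x\mapsto a]$ and $s[x\mapsto D]$ are first-order definable from $s$ and $a$, so the closure properties handle the three quantifiers.

If $\alpha$ is classical, then $s\models\alpha\to\psi$ iff the set of points of $s$ satisfying $\alpha$ supports $\psi$. This set is again first-order definable.

Any other implication $\chi\to\psi$ is translated as
$$\forall T\,(T\subseteq S\wedge\chi^*(T)\to\psi^*(T)).$$
This is $\Pi^1_n$, because $\chi^*$ is $\Pi^1_{n-1}$ and $\psi^*$ is $\Pi^1_n$. ∎

The next lemma uses the type of coherence argument found in [CG].

**Lemma 2.** For each $\varphi$ there is a $k$ such that every state not supporting $\varphi$ has a substate of size at most $\max(2,|D|)^k$ not supporting $\varphi$.

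*Proof.* Call such a substate a witness. For atoms and $\bot$, one point suffices. For $\wedge$, use a witness for a failing conjunct. For $\sqcup$, take the union of two witnesses.

If $t\subseteq s$ supports $\chi$ but not $\psi$, a witness for $\psi$ inside $t$ still supports $\chi$. So it is a witness for $\chi\to\psi$.

For $\forall x$ and $[x]$, take a witness in the relevant modified state and choose a preimage in $s$ of each of its points. For $\exists^1x$, do this for every $a\in D$ and take the union. Persistence shows that these substates are witnesses. Each step increases $k$ by at most one. ∎

**Lemma 3.**

1. Two states, possibly in different models with domain $D$, that realize the same pairs $(M_w,g)$ support the same formulas.
2. Let $M,M'$ be models with the same worlds for a single unary predicate $P$. Suppose $h:D\to D'$ is onto and $P_w=h^{-1}(P'_w)$ for all $w$. Then $M$ and $M'$ satisfy the same equality-free InqBQ sentences.

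*Proof.* (1) Use induction. The hypothesis is preserved by the quantifier operations, and each substate of one state has a matching substate of the other.

(2) By induction, for every set $U$ of worlds, $U\times\{g\}$ in $M$ and $U\times\{h\circ g\}$ in $M'$ support the same equality-free, $[\cdot]$-free formulas. Surjectivity handles the quantifiers. ∎

## 3. One implication per quantifier block

Fix a model and a nonempty state $s$. For a classical formula $\alpha(\bar v)$, where $\bar v$ are fresh variables, let $\langle\alpha(\bar a)\rangle$ be the following statement about a substate $t\subseteq s$:

> some point of $t$ satisfies $\alpha$ when $\bar v$ is given the value $\bar a$.

A *condition* is built from atoms $\langle\alpha(\bar v)\rangle$ using ordinary negation, conjunction, disjunction and quantifiers over $D$. It is *positive* if all these atoms occur positively, and *negative* if they all occur negatively.

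Given a negative condition $N$, put it in negation normal form. Then replace $\neg\langle\alpha\rangle$ by $\neg\alpha$, disjunction by $\sqcup$, and existential quantification by $\exists^1$. The result $N^\circ$ is a $[\cdot]$-free formula of depth 0. The support clauses give
$$t[\bar v\mapsto\bar a]\models N^\circ\iff N(\bar a)\text{ is true of }t. \tag{1}$$

A family $\mathcal G$ of nonempty substates of $s$ is *admissible* if it is defined, among the substates of $s$, by $N\wedge G$ with $N$ negative and $G$ positive. The family of all nonempty substates is admissible.

A relation on $D$ depending on $t\in\mathcal G$ is *readable on $\mathcal G$* if it and its complement are defined on $\mathcal G$ by negative conditions. By negating these, we see that both are also defined by positive conditions. We treat statements as relations of arity 0.

For example, if $\alpha(\bar v)$ has the same extension at every point of $s$, that extension is readable, by $\neg\langle\neg\alpha\rangle$ and $\neg\langle\alpha\rangle$. In particular, equality is readable when it is in the language.

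**Lemma 4.** Suppose certain relations are readable on $\mathcal G$.

1. Anything first-order definable from them is readable on $\mathcal G$.
2. Let $C$ be a first-order statement built from these relations, used with any polarity, and from atoms $\langle\alpha\rangle$ that all have the same polarity. If $\mathcal G$ is admissible, so is $\{t\in\mathcal G:C\text{ is true of }t\}$.

Here equality may be used only if it is among the readable relations.

*Proof.* Each occurrence of a readable relation can be replaced by a positive or a negative condition, as we choose, without changing truth on $\mathcal G$. So the formula in (1), and also its negation, can be made negative. The statement in (2) can be made positive or negative, and then conjoined to $G$ or $N$. ∎

**Lemma 5.** Let $\mathcal G_0=\{s\}$ and let $\mathcal G_1,\dots,\mathcal G_n$ be admissible. Suppose each $t\in\mathcal G_i$ is assigned a sequence in $\Xi_1\times\dots\times\Xi_i$, which we say it *stores*. Assume:

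* **(E)** If $t\in\mathcal G_{i-1}$ stores $\bar\xi$, then the sequences stored by the members of $\mathcal G_i$ contained in $t$ are exactly the $(\bar\xi,\xi)$ with $\xi\in\Xi_i$.
* **(R)** The statement $\theta(\xi_1,\dots,\xi_n)$ about the stored sequence is readable on $\mathcal G_n$.

Then there is a $[\cdot]$-free formula of depth at most $n$ that $s$ supports iff
$$\forall\xi_1\in\Xi_1\ \exists\xi_2\in\Xi_2\cdots\theta .$$
The formula is computed from the conditions witnessing admissibility and (R).

*Proof.* Write the displayed statement as $\forall\xi_1\neg\forall\xi_2\neg\cdots\forall\xi_n\neg\theta'$, where $\theta'$ is $\theta$ for even $n$ and $\neg\theta$ for odd $n$. By (R) and (1), a formula $\varphi_{n+1}$ of depth 0 expresses $\theta'$ on $\mathcal G_n$.

Let $N_i\wedge G_i$ define $\mathcal G_i$, and put
$$\varphi_i:=(N_i^\circ\wedge\varphi_{i+1})\to(\neg G_i)^\circ\qquad(i=n,\dots,1).$$
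By (1), a state $t\subseteq s$ supports $\varphi_i$ iff no member of $\mathcal G_i$ contained in $t$ supports $\varphi_{i+1}$.

Downward induction using (E) now shows that $t\in\mathcal G_{i-1}$ supports $\varphi_i$ iff its stored sequence satisfies $\forall\xi_i\neg\cdots\forall\xi_n\neg\theta'$. Also $\operatorname{dp}\varphi_i\le n+1-i$. Take $\varphi_1$. ∎

**Registers.** A *register* consists of classical formulas $\beta^0(\bar v),\beta^1(\bar v)$ and a fixed readable index set $J\subseteq D^{|\bar v|}$. Its *cells* are the sets of points of $s$ satisfying $\beta^b(\bar a)$, for $b\in\{0,1\}$ and $\bar a\in J$. In a state $t$, the register is

* *open* if $\forall\bar v\in J\,(\langle\beta^0\rangle\wedge\langle\beta^1\rangle)$;
* *written* if $\forall\bar v\in J\,(\langle\beta^0\rangle\vee\langle\beta^1\rangle)$ and $\forall\bar v\in J\,(\neg\langle\beta^0\rangle\vee\neg\langle\beta^1\rangle)$.

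By Lemma 4, imposing either requirement preserves admissibility.

The *value* of a written register is $\{\bar a\in J:\langle\beta^1(\bar a)\rangle\}$. It is readable: it is defined by $\bar v\in J\wedge\neg\langle\beta^0\rangle$, and its complement by $\bar v\notin J\vee\neg\langle\beta^1\rangle$.

If a register is written in both $t$ and $t'\subseteq t$, it has the same value in both. An open register with pairwise disjoint cells can be given any value by deleting one of the two cells at each index.

## 4. Proof of Theorem A

Necessity in both parts follows from persistence and Lemmas 1, 2 and 3(1).

### Sufficiency in part 2

Let $\mathcal K$ be duplicate-invariant, $\Pi^1_n$, and polynomially coherent with exponent $k$. Polynomial coherence implies closure under restriction to nonempty sets of worlds, so we may assume $k\ge1$. We first treat models with $|D|\ge2$.

**Eliminating worlds.** For $f:D^k\to W$, let $M_f$ be the model with set of worlds $D^k$ whose structure at $\bar a$ is $M_{f(\bar a)}$. The ranges of such maps are exactly the nonempty subsets of $W$ of size at most $|D|^k$. Hence $M\in\mathcal K$ iff $M_f\in\mathcal K$ for all $f$.

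Let $\Lambda$ contain one atom $Q(\bar u)$ for each predicate symbol $Q$, and one atom $h(\bar u)=u'$ for each function or constant symbol $h$, with distinct variables. Let $A_f$ be the one-sorted structure on $D$ with the relations
$$\{(\bar a,\bar b):M_{f(\bar a)}\models\rho(\bar b)\}\qquad(\rho\in\Lambda).$$

In the definition of $\mathcal K$, replace functions by their graphs and world variables by $k$-tuples of individual variables, increasing the arities of relation variables accordingly. This gives a first-order $\theta$ such that
$$M\in\mathcal K\iff\text{for all }f,\quad A_f\models\forall\bar R_1\exists\bar R_2\cdots\theta. \tag{2}$$
There are $n$ blocks, which we may assume nonempty.

**The registers.** Number the pairs $(R,b)$, where $R$ is a quantified relation variable and $b\in\{0,1\}$, as $j(R,b)=1,\dots,m$. Take fresh variables $z,z_0,\dots,z_m,y_1,\dots,y_\ell$, where $\ell$ is at least $k$ and at least the arity of every $R$. Let $s$ consist of all pairs of a world and an assignment to these variables.

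The formulas
$$T_j:=z_j\ne z\wedge\bigwedge_{i\ne j}z_i=z\qquad(0\le j\le m)$$
are mutually exclusive. Each is satisfiable because $|D|\ge2$.

To each $r$-ary relation variable $R$, assign the register
$$\beta_R^b(\bar v):=T_{j(R,b)}\wedge\bigwedge_{i\le r}y_i=v_i .$$
Put $\omega(\bar v):=T_0\wedge\bigwedge_{i\le k}y_i=v_i$. To each $\rho(\bar u)\in\Lambda$, assign the register
$$\beta^1_\rho(\bar v,\bar u):=\omega(\bar v)\wedge\rho(\bar u),\qquad \beta^0_\rho(\bar v,\bar u):=\omega(\bar v)\wedge\neg\rho(\bar u).$$
All index sets are full powers of $D$. The cells of the $R$-registers are nonempty and pairwise disjoint, and contain no point satisfying $T_0$.

Suppose $\Lambda\neq\emptyset$ and all $\rho$-registers are written in $t$. Then for each $\bar a\in D^k$ some point of $t$ satisfies $\omega(\bar a)$, and all such points agree on every $\rho(\bar b)$. Let $f(\bar a)$ be the world of one such point. The values of the $\rho$-registers are then exactly the relations of $A_f$.

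Conversely, any $A_f$ can be written by deleting from $s$, for each $\bar a$, the points satisfying $\omega(\bar a)$ whose world is not $f(\bar a)$. If $\Lambda=\emptyset$, then $A_f$ is the bare set $D$ and there is nothing to store.

**Applying Lemma 5.** For $1\le i\le n$, let $\mathcal G_i$ consist of the nonempty $t\subseteq s$ in which the registers of $\Lambda,\bar R_1,\dots,\bar R_i$ are written and the remaining registers are open. This family is admissible. Its members store
$$\xi_1=(A_f,\bar R_1),\quad \xi_2=\bar R_2,\quad\dots,\quad\xi_i=\bar R_i .$$

Written values cannot change, and the registers of the next block can be given arbitrary values without affecting the others. This proves (E). Lemma 4(1) gives (R).

By Lemma 5 and (2), there is a $[\cdot]$-free formula $\varphi$ of depth at most $n$, independent of $M$, such that $s\models\varphi$ iff $M\in\mathcal K$.

**One-element domains.** There are finitely many isomorphism types of one-element structures, each described by a classical sentence. For each set of these types that is the set realized by some member of $\mathcal K$, form the classical disjunction of the descriptions. Let $\chi$ be the inquisitive disjunction of the resulting sentences, or $\bot$ if there are none.

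By duplicate-invariance and closure under restriction, $\chi$ defines $\mathcal K$ on one-element domains. With $\epsilon:=\forall u\forall v\,u=v$, the required sentence is
$$[z][z_0]\cdots[z_m][y_1]\cdots[y_\ell]\big((\epsilon\wedge\chi)\sqcup(\neg\epsilon\wedge\varphi)\big).$$

### Sufficiency in part 1

Let $\mathcal P$ be a downward closed $\Pi^1_n$ property of teams over $x_1,\dots,x_r$. Add constants $e_1,\dots,e_r$. Let $\mathcal K$ consist of the models in which all worlds have the same reduct $A$ to the original signature and
$$(A,\{\bar e_w:w\in W\})\in\mathcal P.$$

This class is $\Pi^1_n$, duplicate-invariant, and closed under restriction. Non-membership is witnessed either by two worlds with different reducts, or by at most $|D|^r$ worlds, one for each value of $\bar e$. So $\mathcal K$ is polynomially coherent.

Apply part 2, avoiding the variables $\bar x$, and then replace $\bar e$ by $\bar x$. The resulting formula defines $\mathcal P$ on nonempty teams. The empty team supports it and belongs to $\mathcal P$. ∎

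**Corollary 6.** Let $n\ge1$.

1. InqBT+[x] sentences of depth at most $n$ define exactly the $\Pi^1_n$ classes of structures.
2. In both InqBT and InqBQ, some formula of depth $n$ is equivalent to no formula of smaller depth.
3. For each InqBT formula of depth at most $n$, model checking on finite structures and teams is in $\Pi^p_n$. For some such formula it is $\Pi^p_n$-complete.

*Proof.* Part 1 is Theorem A(1) with no free variables.

For part 2, the analytical hierarchy theorem [R, Ch. 16], applied to structures $(\mathbb N,+,\times,U)$, gives a $\Pi^1_n$ sentence equivalent to no $\Pi^1_{n-1}$ sentence. Express it as $[\bar y]\varphi$ using Theorem A. An equivalent of $\varphi$ with smaller depth would contradict Lemma 1. For InqBQ, read $\bar y$ as constants.

For part 3, recall that $\Pi^1_n$ defines exactly the $\Pi^p_n$ classes of finite structures [S]. Lemma 1 gives the upper bound. For hardness, express a complete class as $[\bar y]\varphi$. The full team over $\bar y$ can be constructed in polynomial time, so the class reduces to model checking for $\varphi$. ∎

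## 5. One unary predicate without equality

Let $A$ be a structure with domain $D$, and let $P$ be a new unary predicate. A *pair model over $A$* is an information model such that

* every world is an expansion $(A,P_w)$ with $|P_w|\le2$;
* every two-element subset of $D$ is $P_w$ for some $w$.

A set of worlds then determines a graph by $\langle Pu\wedge Pv\rangle$. This is a variant of Kripke's coding of a binary relation in monadic modal logic [Kr].

**Proposition 7.** From a $\Pi^1_n$ sentence $\Phi$, $n\ge1$, one can compute an equality-free InqBQ sentence $\varphi_\Phi$ of depth at most $n$, using only $P$ and the symbols of $\Phi$, with the following property. A pair model over $A$ satisfies $\varphi_\Phi$ iff $A$ is finite or $A\models\Phi$.

*Proof.* Write $\Phi=\forall\bar R_1\exists\bar R_2\cdots\theta$. By padding, assume that all its relation variables have the same arity $k\ge1$. If there are $e$ of them, put $m=3+2(e+4)$.

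**Step 1: reduction to set quantifiers.** Given distinct $c_1,\dots,c_m\in D$, let $D'=D\setminus\{c_1,\dots,c_m\}$. A *layout* is a partition of $D'$ into possibly empty sets $U_0,\dots,U_3$, together with functions $f_{ab}:U_a\to U_b$ for $a<b$.

We claim there is a first-order formula $\pi(u,\bar v)$ about layouts, with parameters $\bar c$ and $d_0,\dots,d_{m+3}$, with this property: whenever $D$ is infinite and $\bar c$ is distinct, some layout and some $\bar d$ make $\pi$ the graph of a partial function from $D'$ onto $D^k$.

To see this, choose all $U_a$ of size $|D|$. Let $f_{03},f_{13},f_{23}$ be bijections, let $(f_{01},f_{02}):U_0\to U_1\times U_2$ be a bijection, and let $f_{12}$ be arbitrary. Write $f_{33}$ for the identity on $U_3$. Then
$$p(f_{03}(u))=\big(f_{13}(f_{01}(u)),\,f_{23}(f_{02}(u))\big)$$
defines a bijection $p:U_3\to U_3^2$. Choose distinct $d_j\in U_3$, and define a partial surjection $q:U_3\to D$ by
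$$q(u)=\begin{cases}f_{a3}^{-1}(v)&\text{if }p(u)=(d_a,v),\ 0\le a\le3,\\ c_j&\text{if }p(u)=(d_{3+j},v),\ 1\le j\le m.\end{cases}$$
Iterate $p$ to obtain a bijection $U_3\to U_3^k$, and apply $q$ in each coordinate. The first-order definition of this map is the required $\pi$.

Let $\mathrm{Onto}$ be the first-order statement that $\pi$ defines a partial function from $D'$ onto $D^k$. When it holds, the images of subsets of $D'$ are all the $k$-ary relations on $D$. It never holds for finite $D$, since then $|D'|<|D^k|$.

Introduce a set variable $S_R$ for each $R$, and put
$$\theta':=\mathrm{Onto}\to\theta\big[R(\bar v):=\exists u\,(S_R(u)\wedge\pi(u,\bar v))\big].$$
It follows that "$A$ is finite or $A\models\Phi$" is equivalent to
$$\text{for all distinct $\bar c$ and all $\bar d$:}\qquad\forall(L,\bar S_1)\,\exists\bar S_2\cdots\theta'. \tag{3}$$
Here $L$ ranges over layouts and the set variables range over subsets of $D'$.

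**Step 2: recovering equality.** Fix a pair model and arbitrary values of variables $\bar c,\bar d$. Let $s$ consist of all worlds with this assignment. Consider the positive condition
$$\mathrm{Star}:=\bigwedge_{i\ne j}\langle Pc_i\wedge\neg Pc_j\rangle\ \wedge\ \bigwedge_{j\le3}\forall v\,\langle Pc_j\wedge Pv\rangle .$$

A state $t\subseteq s$ satisfies Star iff the $c_i$ are distinct and every pair $\{c_j,v\}$ with $j\le3$ and $v\ne c_j$ occurs as an extension of $P$ in $t$. The forward direction uses $|P_w|\le2$. Conversely, these pairs witness the second group of conjuncts. They also witness $\langle Pc_i\wedge\neg Pc_j\rangle$: use $\{c_l,c_i\}$ with $l\in\{1,2,3\}\setminus\{i,j\}$.

On states satisfying Star,
$$u=v\iff\neg\langle Pu\wedge\neg Pv\rangle,\qquad u\ne v\iff\bigvee_{j\le3}\neg\langle Pc_j\wedge Pu\wedge Pv\rangle. \tag{4}$$
Indeed, if $u=v$, the first right-hand side is trivially true and the second is false by Star. If $u\ne v$, choose $j\le3$ with $c_j\notin\{u,v\}$. The pair $\{c_j,u\}$ makes the first right-hand side false. The second is true because no $P_w$ has three elements.

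So equality is readable on the admissible family defined by Star, without using the equality symbol. Hence $D'$ is readable. The relations of $A$ are readable because they are the same at all worlds. The graphs of its functions are readable by substituting terms in (4).

**Step 3: storing the layout and the sets.** Give each of the $e+4$ set variables $S$, namely the $S_R$ and $U_0,\dots,U_3$, its own two parameters $c_{S,0},c_{S,1}$ from $c_4,\dots,c_m$. Its register has index set $D'$ and formulas
$$\beta_S^b(v):=Pc_{S,b}\wedge Pv .$$

For $1\le i\le n$, let $\mathcal G_i$ consist of the states $t\subseteq s$ such that:

1. $t$ satisfies Star.
2. The registers of $U_0,\dots,U_3,\bar S_1,\dots,\bar S_i$ are written, and the others are open.
3. The values $U_0,\dots,U_3$ partition $D'$.
4. For $a<b$ and $u\in U_a$, there is exactly one $v\in U_b$ with $\langle Pu\wedge Pv\rangle$.

Successive applications of Lemma 4 show that $\mathcal G_i$ is admissible. In item 4, "at least one" is positive and "at most one" is negative.

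Item 4 defines functions $f_{ab}$, and hence a layout $L$. The graph of $f_{ab}$ is readable, since it and its complement are defined by
$$u\in U_a\wedge v\in U_b\wedge\forall v'\in U_b\,(v'=v\vee\neg\langle Pu\wedge Pv'\rangle)$$
and
$$u\notin U_a\vee v\notin U_b\vee\neg\langle Pu\wedge Pv\rangle .$$
Let $t\in\mathcal G_i$ store $(L,\bar S_1),\bar S_2,\dots,\bar S_i$. Then (R) holds for $\theta'$ by Lemma 4.

We check (E) when $\bar c$ is distinct. Passing to a substate in the next family preserves written values. It also preserves each stored $f_{ab}$, because a total function has no proper total subfunction on the same domain.

It remains to realize every next value. Three disjoint kinds of two-element sets are involved:

* Star needs only the pairs containing $c_1$, $c_2$ or $c_3$.
* Each register cell consists of the worlds with one particular extension $\{c_j,v\}$, where $j>3$ and $v\in D'$.
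* Item 4 concerns only pairs contained in $D'$.

Starting from $s$, we can therefore write any layout's partition and any $\bar S_1$. We store its functions by deleting the worlds with extension $\{u,v\}$, where $u\in U_a$, $v\in U_b$, $a<b$ and $v\ne f_{ab}(u)$. At each later stage we delete only cells of the next block of registers. None of these deletions affects the other requirements. This proves (E).

Lemma 5 now gives an equality-free formula $\varphi_1(\bar c,\bar d)$ of depth at most $n$ that expresses the inner statement of (3) whenever $\bar c$ is distinct. If $\bar c$ has a repetition, then $\mathcal G_1$ is empty, so $s$ supports $\varphi_1$ by its construction. Take $\varphi_\Phi:=\forall\bar c\,\forall\bar d\,\varphi_1$. ∎

**Proof of Theorem B.** In $\varphi_\Phi$, replace $Pv$ by $v=x\vee v=y$, with $x,y$ fresh. Under this reading the full team over $x,y$ is a pair model, and the depth is unchanged. Apply Proposition 7.

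For the last assertion, let $\varphi(x)$ be an InqBT formula in the empty signature, with its bound variables renamed away from $x$. Every team arising in the evaluation of $[x]\varphi$ is determined by a set of values of $x$ and by constant values of the other variables. So the support clauses translate $[x]\varphi$ into monadic second-order logic. That logic cannot distinguish infinite pure sets [B], whereas full second-order logic defines countability. ∎

## 6. Proof of Theorem C

**Upper bounds.** Lemma 1 reduces validity to second-order validity. At depth at most 1, it reduces validity to that of a $\Pi^1_1$ sentence, and hence to first-order validity of its matrix.

For the general semantics, replace equality by a new predicate and add the congruence axioms as a classical antecedent. This does not change the depth.

**Reduction to $\Pi^1_2$.** We recall the classical argument, which goes back to Hintikka [H]. Let $\Theta$ be a second-order sentence. By quantifying its symbols universally and replacing functions by graphs, we may assume it has no nonlogical symbols and only relation variables, of arities $1,\dots,\ell$.

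Let $\mathrm{Full}(B,\bar E)$ say that $B\ne\emptyset$ and that, for each $r\le\ell$, every $r$-ary relation on $B$ has the form $\{\bar v\in B^r:E_r(\bar v,e)\}$ for some element $e$. This is a $\Pi^1_1$ statement.

Obtain a first-order sentence $\Theta^-$ by relativizing the individual quantifiers of $\Theta$ to $B$ and replacing its relation quantifiers by quantifiers over codes $e$. Then
$$\Phi:=\forall B\,\forall\bar E\,(\mathrm{Full}\to\Theta^-)$$
is $\Pi^1_2$. Under Full, $\Theta^-$ says that $B\models\Theta$. Moreover, every nonempty set $B$ lies in an infinite set carrying relations $\bar E$ that satisfy Full. Thus $\Theta$ is valid iff $\Phi$ holds in every infinite set.

**One unary predicate.** Define
$$\mathrm{Small}:=\forall v_1\forall v_2\forall v_3\Big(\neg(Pv_1\wedge Pv_2\wedge Pv_3)\ \sqcup\ \bigsqcup_{i<j}(Pv_i\leftrightarrow Pv_j)\Big),$$
$$\psi:=\mathrm{Small}\to\big(\exists^1u\,\exists^1v\,\neg(Pu\wedge Pv)\ \sqcup\ \varphi_\Phi\big).$$
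The sentence $\psi$ is equality-free, uses only $P$, and has depth at most 2. We show that it is valid iff $\Phi$ holds in every infinite set.

Suppose $\Phi$ fails in an infinite set $D$. Take the model whose worlds are the two-element subsets of $D$, with $P_w=w$. It supports Small and does not support the first disjunct. By Proposition 7, it does not support $\varphi_\Phi$ either. Call it the *canonical countermodel* to $\psi$.

Conversely, suppose a set $t$ of worlds supports Small but neither disjunct. Restrict the model to $t$, and identify individuals on which $P$ agrees at every world of $t$. By Lemma 3(2), this preserves all three facts.

In the quotient, Small implies $|P_w|\le2$ for all $w$. Failure of the first disjunct then implies that every two-element set is some $P_w$. So the quotient is a pair model not satisfying $\varphi_\Phi$. By Proposition 7, its domain is infinite and falsifies $\Phi$.

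**Other signatures.** Substituting a classical formula $\alpha(v)$ for $Pv$ preserves depth. It also preserves validity, since in any model we can interpret $P$ by $\alpha$. To transfer hardness, it therefore suffices to realize the canonical countermodel.

* For a predicate $Q$ of positive arity other than equality, use $Q(v,\dots,v)$.
* For identity and two constants $a,b$, use $v=a\vee v=b$. With two free variables in place of the constants, this gives the InqBT claim.
* For identity and a function symbol $h$ of positive arity, use $h(v,\dots,v)=v$. Every two-element subset of $D$ is the fixed-point set of some function.
* For world-dependent equality alone, use $(v=p\vee v=q)\leftrightarrow p=q$, and prefix the resulting formula by $\forall p\forall q$.

In the last case, add two new individuals $p,q$ to the canonical countermodel and fix $o\in D$. If $o\in P_w$, let the only non-singleton equality class at $w$ be $P_w\cup\{p,q\}$. Otherwise let it be $(D\setminus P_w)\cup\{p\}$. In both cases $\alpha$ defines $P_w$ on $D$ and treats $p,q$ exactly as it treats $o$. Lemma 3(2), applied to the map sending $p,q$ to $o$, shows that we still have a countermodel.

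Unused predicates can be interpreted as empty and unused functions as constant.

**Decidable cases.** With no predicate of positive arity, all quantifiers are vacuous. By Lemma 3(1), it suffices to check the finitely many sets of propositional valuations.

With identity, $r$ propositional letters and one constant, Lemma 3(1) lets us assume $W\subseteq\{0,1\}^r\times D$. A set of worlds is then a tuple of $2^r$ subsets of $D$. The support clauses reduce validity to the monadic second-order theory of pure equality, which is decidable [B]. This also covers the case with no constant.

These cases exhaust the signatures in parts 2 and 3. ∎

## 7. Proof of Theorem D

Let $\operatorname{val}(X)$ be the set of elements occurring as values in a team $X$. The main point is that, in the empty signature, InqBT loses all its second-order power once a team omits a few elements.

**Proposition 8.** Let $\varphi(x_1,\dots,x_r)$ be an InqBT formula of quantifier rank $q$ in the empty signature. There is a finite $k$ such that, whenever $|D\setminus\operatorname{val}(X)|\ge q$, the team $X$ supports $\varphi$ iff all its subteams of size at most $k$ do.

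*Proof.* One direction is persistence. For the other, rename the bound variables apart from each other and from $\bar x$. Write $X[\bar a]$ for $X[\bar v\mapsto\bar a]$. We prove the following by induction on $\chi(\bar x,\bar v)$.

> There is a $k$, depending only on $\chi$, $r$ and $|\bar v|$, with this property. If at least $\operatorname{qr}(\chi)$ elements lie outside $\operatorname{val}(X)\cup\bar a$ and $X[\bar a]\not\models\chi$, then $Y[\bar a]\not\models\chi$ for some $Y\subseteq X$ with $|Y|\le k$.

For atoms and $\bot$, take $k=1$. For $\wedge$, take the maximum of the two bounds, and for $\sqcup$, their sum.

For $\chi_1\to\chi_2$, choose $Z\subseteq X$ such that $Z[\bar a]$ supports $\chi_1$ but not $\chi_2$. Since $\operatorname{val}(Z)\subseteq\operatorname{val}(X)$, the induction hypothesis for $\chi_2$ applies to $Z$. The resulting witness still supports $\chi_1$, so it does not support the implication.

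For $\forall v\,\chi'$, choose $b$ with $X[\bar a,b]\not\models\chi'$. Adding $b$ uses up at most one omitted element, so the induction hypothesis applies.

Finally, suppose $X[\bar a]\not\models\exists^1v\,\chi'$, and let $k'$ be the bound for $\chi'$. For every $b\in D$, the induction hypothesis gives $Y_b\subseteq X$ with $|Y_b|\le k'$ and $Y_b[\bar a,b]\not\models\chi'$.

Choose $b_0\notin\operatorname{val}(X)\cup\bar a$, and let $F=\operatorname{val}(Y_{b_0})\cup\bar a$. If $b\notin F$, exchanging $b$ and $b_0$ is an automorphism of the pure set $D$ that fixes $F$ pointwise. Hence $Y_{b_0}[\bar a,b]\not\models\chi'$ for every $b\notin F$. Put
$$Y=Y_{b_0}\cup\bigcup_{b\in F}Y_b .$$
By persistence, $Y[\bar a,b]\not\models\chi'$ for every $b\in D$. So $Y[\bar a]\not\models\exists^1v\,\chi'$, and
$$|Y|\le k'(1+rk'+|\bar v|).$$
This completes the induction. ∎

**Proof of Theorem D(1).** If a domain-independent property is defined by $\varphi$, we may evaluate it after adding infinitely many new elements to the domain. Proposition 8 then shows that it is $k$-coherent.

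Conversely, a $k$-coherent, domain-independent property says that the team contains no isomorphic copy of any of finitely many nonempty finite teams $Y$. If $\operatorname{val}(Y)=\{1,\dots,j\}$, the absence of a copy of $Y$ is expressed by
$$\forall u_1\cdots\forall u_j\Big(\bigsqcup_{a<b}u_a=u_b\ \sqcup\ \bigsqcup_{g\in Y}\neg\bigwedge_{i\le r}x_i=u_{g(x_i)}\Big).$$
Take the conjunction of these formulas. It has depth 0. ∎

**Corollary 9.** InqBT cannot express that a binary team is finite, that it is well-founded, or that it is 2-colourable. On open formulas, InqBT and dependence logic are incomparable.

*Proof.* All three properties are domain-independent. None is $k$-coherent for any $k$, as shown by infinite teams, long directed cycles, and long odd cycles respectively.

Dependence logic defines exactly the downward closed $\Sigma^1_1$ team properties [KV], so it defines 2-colourability. It does not define the formula $\eta(x,y)$ of [KC], since finiteness would then be $\Sigma^1_1$, contradicting first-order compactness. ∎

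Well-foundedness needs only one universal quantifier over subrelations of the team, followed by a first-order matrix. So restricting second-order quantifiers to subteams does not give a characterization of InqBT either.

**Proof of Theorem D(2).** The full team $D^2$ supports $\eta(x,y)$ iff $D$ is finite. Suppose a sentence of $\mathcal L$ expresses $\eta$. In a structure $(D,X)$ with $X\ne\emptyset$, interpret the structure $(F,F^2)$, where $F=\operatorname{val}(X)$. Closure under interpretations gives a sentence of $\mathcal L$ saying that $F$ is finite, equivalently that $X$ is finite. This property is downward closed, but is not InqBT-definable by Corollary 9.

For InqBQ, use $\eta(a,b)$ with constants $a,b$. Let $F$ be the set of values they take in $M$. In $M^*$, interpret the model with individuals $F$ and worlds $F^2$, where $a,b$ are the two projections. This gives a sentence of $\mathcal L$ saying that $F$ is finite.

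The class so defined is duplicate-invariant and closed under restriction. It is polynomially coherent: if $F$ is infinite, then $D$ is infinite and countably many worlds witness the failure. An InqBQ definition of this class would define finiteness of binary teams in InqBT, on reading $a,b$ as variables. This contradicts Corollary 9. ∎
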